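\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Hh}{\mathbb H^{n+1}}
\newcommand{\Ss}{\mathbb S^{n}}
\newcommand{\R}{\mathbb R}
\newcommand{\ka}{\kappa}
\newcommand{\f}{\varphi}
\newcommand{\e}{\epsilon}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Inverse curvature flows without concavity]{Inverse Curvature Flows in
Hyperbolic Space without Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study hypersurfaces in $\Hh$ moving with outward speed $1/F$, where the
monotone curvature function $F$ need be neither concave nor homogeneous. The
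weak flow of any bounded open set becomes smooth and strictly convex in finite
time, and after rescaling it depends smoothly on $e^{-2t/n}$ up to $t=\infty$.
A classical solution is determined by its limit at infinity, and this limit is
round only for geodesic spheres. For $n\ge3$ we show by an example that, without
concavity, a strictly convex solution can become singular in finite time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Long time existence for an expanding curvature flow usually rests on three
hypotheses. The initial hypersurface is star-shaped, which gives a gradient
estimate. The curvature function is homogeneous of a suitable degree, so that
star-shapedness persists. Finally it is concave, which gives estimates for the
second derivatives. Under these hypotheses Gerhardt \cite{G} treated the flow
\begin{equation}\label{flow}
\dot x=\frac1F\,\nu
\end{equation}
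in $\Hh$, $n\ge2$. For $F$ of degree $1$, vanishing on the boundary of its
defining cone and normalized by $F(1,\dots,1)=n$, he proved that the solution
exists for all time, that $|h^i_j-\delta^i_j|\le ce^{-t/n}$, and that the
rescaled leaves converge smoothly.

Scheuer \cite{S1} extended this to the speeds $F^{-p}$, $0<p\le1$, with the
rate $e^{-2t/n^p}$. The results for $p>1$ need convex initial hypersurfaces and
further restrictions \cite{S1,S2,KS}. Concavity has been dispensed with for
convex surfaces when $p\le1$ \cite{LWW} and for sufficiently pinched
hypersurfaces \cite{KS}, and it has been replaced by a form of inverse concavity
for convex hypersurfaces \cite{Wei}. Harvie \cite{H} removed star-shapedness for
the weak inverse mean curvature flow in ambient dimension at most $7$. Bourni,
Espinar and Mishra \cite{BEM} removed it for Gerhardt's class of flows, provided
the solution is assumed to stay smooth.

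The purpose of this paper is to drop all three hypotheses at once.

\begin{ass}\label{ass}
$F\colon\R^n\to[0,\infty)$, $n\ge2$, is continuous, symmetric and nondecreasing
in each variable. In the open set $\Gamma=\{F>0\}$ it is smooth with
$\partial F/\partial\ka_i>0$, and $F(1,\dots,1)=n$.
\end{ass}

The last condition only fixes the unit of time. The functions in \cite{G},
extended by zero, satisfy the assumption, and so does $n^{1-p}F^p$ for every
$p>0$. By a \emph{classical solution} we mean a smooth family of closed embedded
hypersurfaces with principal curvatures in $\Gamma$ that satisfies \eqref{flow},
where $\nu$ is the outward normal. As such solutions can become singular, we use
the \emph{weak flow}, the smallest viscosity solution, see
Definition~\ref{weak}. Graphs are taken over $(\Ss,\sigma)$ in geodesic polar
coordinates with center $o$. Our main result is the following.

\begin{thm}\label{A}
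Let $F$ satisfy Assumption~\ref{ass} and let $\Om_0$ be any open set with
$B_{r_1}(o)\subset\Om_0\subset B_{r_2}(o)$, $0<r_1<r_2$. The weak flow $M(t)$ of
$\Om_0$ exists for all time. If there is a classical solution starting from
$\partial\Om_0$, the two agree as long as the latter exists. Moreover, there is
$T=T(F,r_1,r_2)$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item For $t\ge T$, $M(t)=\graph u(t)$ is a strictly convex classical solution.
\item $\tilde u=u-\frac tn$, regarded as a function of $s=e^{-2t/n}$ and
$\theta\in\Ss$, extends smoothly to $[0,e^{-2T/n}]\times\Ss$. In particular it
has a complete asymptotic expansion in powers of $e^{-2t/n}$.
\item Let $\tilde u_\infty=\lim_{t\to\infty}\tilde u$,
$w_\infty=2e^{-\tilde u_\infty}$ and
\begin{equation}\label{P}
P^i_j=w_\infty\,\sigma^{ik}(w_\infty)_{kj}
+\tfrac12(w_\infty^2-|Dw_\infty|^2)\delta^i_j .
\end{equation}
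Then the rescaled induced metrics $e^{-2t/n}g$ converge smoothly to
$g_\infty=w_\infty^{-2}\sigma$, and for all $m\ge0$ and $t\ge T$
\begin{equation}\label{rate}
\|e^{2t/n}(h^i_j-\delta^i_j)-P^i_j\|_{C^m(\Ss)}\le c_me^{-2t/n},
\end{equation}
where $c_m=c_m(F,r_1,r_2)$. The tensor $P$ never vanishes identically, so the
principal curvatures tend to $1$ at exactly the rate $e^{-2t/n}$.
\end{enumerate}
\end{thm}

The metric $g_\infty$ need not be round. Examples were constructed by Hung and
Wang \cite{HW}, following Neves \cite{N}, see also \cite{LWW}. It turns out that
every classical solution other than a sphere is such an example. We write
$\mathring A$ for the trace free part of the second fundamental form.

\begin{thm}\label{B}
Let $F$ satisfy Assumption~\ref{ass}. Two classical solutions on $[0,\infty)$
with the same limit $\tilde u_\infty$ coincide for all $t\ge0$. For a classical
solution on $[0,\infty)$ the following statements are equivalent:
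\begin{enumerate}[\upshape(a)]
\item $M(0)$ is a geodesic sphere;
\item $g_\infty$ has constant sectional curvature;
\item $\liminf_{t\to\infty}e^{2t/n}\max_{M(t)}|\mathring A|=0$.
\end{enumerate}
\end{thm}

One would like to take $T=0$ in Theorem~\ref{A} when the initial hypersurface
is as in \cite{G}. This is impossible.

\begin{thm}\label{C}
Let $n\ge3$. There is a function $F$ satisfying Assumption~\ref{ass}, homogeneous
of degree $1$ and with $\Gamma=\{\ka_i>0\ \forall i\}$, and a classical solution
on a finite interval $[0,T^*)$, such that all principal curvatures are larger
than $1$ and $\max_{M(t)}|A|\to\infty$ as $t\to T^*$.
\end{thm}

Thus concavity cannot be omitted from the existence statement of \cite{G} when
$n\ge3$, while the asymptotic statements do not depend on it.

\begin{rem}
In \cite{BEM} it is conjectured that weak solutions become smooth once they are
star-shaped. Theorem~\ref{A} proves this for the weak flow after a further
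waiting time, and Theorem~\ref{C} shows that for general monotone speeds the
waiting time is needed. We make no claim about larger viscosity solutions, or
about the variational solutions used in \cite{H}. Nor do we decide whether
concavity is needed for classical long time existence when $n=2$ and the initial
surface is not convex.
\end{rem}

\begin{rem}
The gradient estimate below is the reflection estimate of Chow and Gulliver
\cite{CG}, whose hyperbolic versions are due to \cite{H,BEM}. We derive it from
minimality, because the speed may be infinite and we have no comparison principle
between weak solutions. Concavity is replaced by Wang's parabolic version
\cite{W} of Savin's small perturbation theorem \cite{Sa}. The remaining
observation is that, in the time variable $s$, the rescaled flow is a uniformly
parabolic equation for which $t=\infty$ is a regular finite time. The mechanism
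in Theorem~\ref{C} is the one found by Andrews, McCoy and Zheng \cite{AMZ} for
contracting flows.
\end{rem}

\section{Definitions and Conventions}

The metric of $\Hh$ is $dr^2+\sinh^2r\,\sigma$, and a sphere of radius $r$ has
principal curvatures $\coth r$. Derivatives of functions on $\Ss$ are covariant
derivatives with respect to $\sigma$. We also regard $F$ as a function of the
Weingarten map $(h^i_j)$; it is smooth where it is positive.

For $M=\graph u$ put $\rho=-\log\tanh\frac u2$, so that
$\sinh\rho=1/\sinh u$ and $\cosh\rho=\coth u$. With
$\tilde g_{ij}=\sigma_{ij}+\rho_i\rho_j$ and $v^2=1+|D\rho|^2$ we have, cf.\
\cite[Section 3]{G},
\begin{equation}\label{graph}
g_{ij}=\sinh^{-2}\!\rho\;\tilde g_{ij},\qquad
h^i_j=v^{-1}\{\cosh\rho\,\delta^i_j+\sinh\rho\,\tilde g^{ik}\rho_{kj}\}.
\end{equation}
The flow is equivalent to $u_t=v/F$, that is, to $\rho_t=-v\sinh\rho/F$. We
substitute
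\begin{equation}
s=e^{-2t/n},\qquad \rho=\sqrt s\,w .
\end{equation}
For a number $z>0$, a covector $\zeta$ and a symmetric form $X$ let
\begin{equation}
\begin{gathered}
S=\frac{\sinh(\sqrt s\,z)}{\sqrt s},\qquad v^2=1+|\zeta|^2,\\
h=v^{-1}\{\cosh(\sqrt s\,z)I+S(\sigma+\zeta\otimes\zeta)^{-1}X\},\qquad
\Psi(s,z,\zeta,X)=z-\frac{nvS}{F(h)} .
\end{gathered}
\end{equation}
Since $w_t=-\frac{2s}nw_s$, the flow equation becomes
\begin{equation}\label{weq}
-w_s=G(s,w,Dw,D^2w):=\frac1{2s}\Psi(s,w,\sqrt s\,Dw,sD^2w).
\end{equation}

The function $\Psi$ is nondecreasing in $X$, and $\Psi(0,z,0,0)=0$. Note that
$S$ and $\cosh(\sqrt s z)$ are power series in $s$. Given $0<c_1<c_2$, there is
therefore $\delta_0>0$ such that on
\begin{equation}\label{U}
\mathcal U=\{\tfrac12c_1\le z\le2c_2,\ \ |s|,|\zeta|,|X|\le\delta_0\}
\end{equation}
the eigenvalues of $h$ are positive, $F(h)>1$, $\Psi$ is smooth and
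$\partial\Psi/\partial X_{ij}$ is uniformly positive definite. As $\zeta$ enters
only through $\zeta\otimes\zeta$, the numerator in \eqref{weq} is a smooth
function of $(s,w,Dw,D^2w)$, and it vanishes at $s=0$. Hence, as long as the
arguments of $\Psi$ lie in $\mathcal U$, \emph{$G$ is smooth up to $s=0$}, and
$\partial G/\partial w_{ij}=\frac12\partial\Psi/\partial X_{ij}$ is uniformly
positive definite.

We turn to weak solutions, using a set theoretic form of viscosity solutions,
cf.\ \cite{BSS}, and Perron's method \cite{I}. The speed
$f=1/F\colon\R^n\to(0,\infty]$ is continuous and nonincreasing. For
$W\subset[0,\infty)\times\Hh$ we write $W(t)$ for the time slices. A \emph{test
function} at $y_0=(t_0,x_0)$, $t_0>0$, is a smooth function $\f$ near $y_0$ with
$\f(y_0)=0$ and spatial gradient $\nabla\f(y_0)\ne0$. Its level sets have normal
velocity $V[\f]=-\f_t/|\nabla\f|$ and principal curvatures $\ka[\f]$, both with
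respect to $\nabla\f/|\nabla\f|$.

\begin{dfn}\label{weak}
A relatively open set $W\subset[0,\infty)\times\Hh$ with increasing slices is a
\emph{supersolution} if $V[\f]\ge f(\ka[\f])$ at $y_0$ for every test function
at a point $y_0\notin W$ such that $\{\f<0\}\subset W$ near $y_0$.

A closed set $K$ is a \emph{subsolution} if $V[\f]\le f(\ka[\f])$ at $y_0$ for
every test function at a point $y_0\in K$ such that $K\subset\{\f\le0\}$ near
$y_0$.

Let $\Om$ be the relative interior of the intersection of all supersolutions $W$
with $\Om_0\subset W(0)$. The \emph{weak flow} of $\Om_0$ is
$M(t)=\partial\Om(t)$.
\end{dfn}

If $\f,\psi$ are test functions at $y_0$ and $\{\psi<0\}\subset\{\f<0\}$ near
$y_0$, then at $y_0$
\begin{equation}\label{touch}
V[\psi]=V[\f],\qquad f(\ka[\psi])\le f(\ka[\f]).
\end{equation}

In Sections \ref{first}--\ref{higher} the constants depend only on $F$, $r_1$,
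$r_2$ and the order of differentiation, unless stated otherwise.

\section{First Estimates}\label{first}

\begin{lem}\label{barrier}
Let $D(t)$, $0\le t\le T'$, be the open sets enclosed by a classical solution.
\begin{enumerate}[\upshape(i)]
\item If $W$ is a supersolution and $D(0)\subset W(0)$, then $D(t)\subset W(t)$
for $t\le T'$.
\item The set with slices $D(t)$ for $t\le T'$ and $\Hh$ for $t>T'$ is a
supersolution.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tau$ be the arrival time of the solution, extended smoothly to a
neighbourhood of $\bar D(T')\setminus D(0)$. Its level sets move with speed
$1/|\nabla\tau|=f$.

(i) If the claim fails, then for small $\e>0$ the function
$\f=\tau(x)-t+\e/(T'-t)$ attains a negative minimum on the set
$\{(t,x)\notin W\colon t<T',\ x\in\bar D(T')\}$. On this set $\tau\ge0$, because
$D(0)\subset W(t)$. So the minimum point satisfies $0\le\tau(x)<t<T'$, and
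$\f-\min\f$ is a test function for $W$ there. But
$V[\f]<1/|\nabla\tau|=f(\ka[\f])$, a contradiction.

(ii) A test function $\f$ as in the definition can only occur at a point with
$t_0\le T'$ and $x_0\in\partial D(t_0)$. The inclusion
$\{\f(t,\cdot)<0\}\subset D(t)$ at $t=t_0$ shows that the normals agree and that
the principal curvatures $\ka[\f]$ are at least those of $\partial D(t_0)$. The
inclusion for $t<t_0$ shows $V[\f]\ge1/|\nabla\tau|$.
\end{proof}

Geodesic spheres are classical solutions if their radii satisfy
\begin{equation}
\dot\Theta=1/F(\coth\Theta,\dots,\coth\Theta).
\end{equation}
The right-hand side is positive, at most $\frac1n$, and equal to
$\frac1n+O(e^{-2\Theta})$ for large $\Theta$. Hence $\Theta-\frac tn$ has a finite
limit. Let $\Theta_i$ be the solution with $\Theta_i(0)=r_i$.

\begin{lem}\label{perron}
$\Om$ is a supersolution, $\bar\Om$ is a subsolution, $\Om(0)=\Om_0$, and
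\begin{equation}\label{C0}
B_{\Theta_1(t)}(o)\subset\Om(t)\subset B_{\Theta_2(t)}(o).
\end{equation}
The weak flow agrees with any classical solution for which $D(0)=\Om_0$.
\end{lem}

\begin{proof}
Lemma~\ref{barrier} gives the last statement and \eqref{C0}. Applied to the balls
contained in $\Om_0$ it gives $\Om_0\subset\Om(0)$. Equality follows because the
set with slices $\Om_0$ at $t=0$ and $\Hh$ at $t>0$ is a supersolution. The
slices of $\Om$ are clearly increasing.

Let $y_0\notin\Om$ and $\{\f<0\}\subset\Om$ near $y_0$. After adding
$|y-y_0|^4$, in local coordinates, we have $\f>0$ on
$Q\setminus(\Om\cup\{y_0\})$, where $Q$ is a small closed cylinder centered at
$y_0$. There are supersolutions $W_j\supset\Om$ and points $y_j\notin W_j$ with
$y_j\to y_0$. Let $y_j'$ minimize $\f$ on $Q\setminus W_j$. Then
$0\le\f(y_j')\le\f(y_j)\to0$, so $y_j'\to y_0$. Testing $W_j$ with $\f-\f(y_j')$
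and passing to the limit yields $V[\f]\ge f(\ka[\f])$ at $y_0$.

Now suppose that $y_0\in\bar\Om$, that $\bar\Om\subset\{\f\le0\}$ near $y_0$, and
that $V[\f]>f(\ka[\f])$ at $y_0$. After subtracting $|y-y_0|^4$ we find a cylinder
$Q$ and $\e>0$ such that $V[\f]>f(\ka[\f])$ throughout $Q$ and $\f<-\e$ on
$\bar\Om\cap\partial Q$. The set
\[
W=\Om\setminus(Q\cap\{\f\ge-\e\})
\]
is relatively open. Its slices increase, since $\f_t<0$ in $Q$ and no point of
$\Om\cap\partial Q$ has been removed. At points outside $\Om$ it inherits the
supersolution inequality from $\Om$. The other points outside $W$ are interior to
$Q$, and there the inequality follows from \eqref{touch}, applied to $\f+\e$.
Thus $W$ is a supersolution with $W(0)=\Om_0$, and $W\ne\Om$ because
$y_0\in\bar\Om$. This contradicts the definition of $\Om$.
\end{proof}

\begin{lem}\label{gradient}
Let $\Theta_1(T_0)>r_2+1$. For $t\ge T_0$ we have $\Om(t)=\{r<u(t,\theta)\}$,
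where $u(t,\cdot)$ is Lipschitz continuous with constant
$L=\sinh r_2\,\sinh(r_2+1)$.
\end{lem}

\begin{proof}
We first show
\begin{equation}\label{refl}
x\in\Om(t),\quad d(x',\cdot)<d(x,\cdot)\ \text{on }\Om_0
\quad\Longrightarrow\quad x'\in\Om(t).
\end{equation}
Let $\iota$ be the reflection exchanging $x$ and $x'$, and let $H$ be the closed
half-space containing $x$ that is bounded by the fixed hyperplane of $\iota$. It
does not meet $\Om_0$. The set $W$ with slices
\[
W(t)=\Om(t)\setminus\big(H\setminus\iota\Om(t)\big)
\]
is relatively open, has increasing slices, and $W(0)=\Om_0$. A point outside $W$
either lies outside $\Om$, or it lies outside $\iota\Om$ and over the interior of
$H$. In the second case $W\subset\iota\Om$ nearby. As $\Om$ and $\iota\Om$ are
supersolutions, so is $W$. Hence $W=\Om$, which proves \eqref{refl}.

Consider a curve $r\mapsto(r,\theta(r))$ with $r\ge r_2+1$ and
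$|\theta'|\le1/L$. Its distance $d$ from a point $(a,\omega)$, $a<r_2$, satisfies
$\cosh d=\cosh r\cosh a-\sinh r\sinh a\,\langle\theta,\omega\rangle$, so
\[
(\cosh d)'\ge\sinh(r-r_2)-L^{-1}\sinh r\,\sinh r_2>0 .
\]
By \eqref{refl}, $(r,\theta)\in\Om(t)$ implies $(r',\theta')\in\Om(t)$ whenever
$r_2+1\le r'\le r-L\dist(\theta,\theta')$. Together with \eqref{C0} this is the
claim.
\end{proof}

Since $|d\rho/du|=1/\sinh u$, the two lemmas give positive constants $c_i$ with
\begin{equation}\label{wbounds}
c_1\le w\le c_2,\qquad |Dw|\le c_3\qquad\text{for }t\ge T_0 .
\end{equation}

Where the speed is infinite, $u$ might jump in time. We therefore approximate by
the speeds $f_k=\min(f,k)$, $k\ge1$. The preceding proofs used only that $f$ is
continuous and nonincreasing, and the motion of spheres, which is unchanged. So
they apply to the corresponding sets $\Om^k$ and functions $u_k$, $w_k$, with the
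same constants.

\begin{lem}\label{approx}
For $t>T_0$ the functions $u_k$ are continuous viscosity solutions of
$u_t=vf_k$, and they increase to $u$.
\end{lem}

\begin{proof}
A supersolution for one speed is a supersolution for any smaller speed, so
$\Om^k\subset\Om^{k+1}\subset\Om$. The union of the $\Om^k$ is a supersolution for
$f$. Indeed, take a test function for the union, made strict as in
Lemma~\ref{perron}. Its minimum points on $Q\setminus\Om^k$ converge to $y_0$, and
we can pass to the limit in $V\ge\min(f,k)$. Hence the union is $\Om$.

Using test functions $r-\psi(t,\theta)$ we see that $u_k$ is a viscosity
supersolution and that its upper envelope $u_k^*(t,\theta)=u_k(t+,\theta)$ is a
viscosity subsolution. It remains to prove that they agree. Fix $\theta_1$ and
$T_0<t_1<t_2$, and with the Euclidean distance $|\theta-\theta_1|$ let
\[
\psi=u_k^*(t_1,\theta_1)+2L\sqrt{\e^2+|\theta-\theta_1|^2}+K(t-t_1)
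+\frac\e{t_2-t},\qquad K=k(2+2L).
\]
We have $u_k^*\le\psi$ at $t=t_1$. At a positive maximum of $u_k^*-\psi$ on
$[t_1,t_2)\times\Ss$ we would get $K\le\psi_t\le kv\le k(1+2L)$, which is absurd.
Letting $\e\to0$ shows that the monotone function $u_k^*(\cdot,\theta_1)$ is
Lipschitz continuous. Hence $u_k=u_k^*$.
\end{proof}

\section{$C^2$-estimates and regularity for large times}

Let $Q_r=(-r^2,0]\times B_r\subset\R\times\R^n$, with coordinates $(\tau,\xi)$.
Parabolic H\"older norms are denoted by $\|\cdot\|_{m+\alpha}$. We use the
following case of \cite[Theorem 1.1]{W}.

\begin{thm}[Wang]\label{wang}
Let $E(\tau,\xi,z,\zeta,X)$ be real valued and nondecreasing in $X$, with
$E(\tau,\xi,0,0,0)=0$. Assume that for $|z|,|\zeta|,|X|\le2\delta$ it is of class
$C^2$ with norm at most $K$, and that $\partial E/\partial X\ge K^{-1}I$ there.
Then there are $\mu,C>0$, depending only on $n,\delta,K$, such that every
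continuous viscosity solution of $y_\tau=E(\tau,\xi,y,\partial y,\partial^2y)$ in
$Q_1$ with $|y|\le\mu$ satisfies
\[
|y|,|\partial y|,|\partial^2y|\le\delta\quad\text{in }Q_{1/2},\qquad
\|y\|_{2+\frac12,Q_{1/2}}\le C .
\]
\end{thm}

For $\theta_0\in\Ss$ and small $\lambda>0$ define
\begin{equation}\label{Y}
Y(\tau,\xi)=w\big(\lambda^2(1-\tau),\exp_{\theta_0}(\lambda\xi)\big),
\qquad(\tau,\xi)\in\bar Q_1 .
\end{equation}

\begin{lem}\label{local}
Let $\gamma=\frac1{10}$. There are $\lambda_0,c>0$ such that $w$ is a smooth
solution of \eqref{weq} for $0<s\le\lambda_0^2$, with the arguments of $\Psi$ in
$\mathcal U$, and such that for all $\lambda\le\lambda_0$ and all $\theta_0$
\begin{equation}\label{locest}
\osc_{\bar Q_1}Y\le c\lambda,\qquad
\|Y-Y(0,0)\|_{2+\gamma,Q_{1/2}}\le c\lambda^\gamma .
\end{equation}
Moreover, all derivatives of $Y$ are uniformly bounded in $Q_{1/4}$.
\end{lem}

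\begin{proof}
By Lemma~\ref{approx} it suffices to prove this for $w_k$, with constants
independent of $k$. Replacing $1/F$ by $f_k$ does not change $\Psi$ on
$\mathcal U$, and makes $\Psi$ real valued. By \eqref{weq}, $Y$ is a viscosity
solution of
\[
Y_\tau=\frac{\Psi\big(\lambda^2(1-\tau),Y,\sqrt{1-\tau}\,DY,(1-\tau)D^2Y\big)}
{2(1-\tau)}=:E(\tau,\xi,Y,\partial Y,\partial^2Y).
\]
Here $D$ and $\Psi$ refer to the metric $\lambda^{-2}\sigma$, which in the
coordinates $\xi$ converges smoothly to the Euclidean metric as $\lambda\to0$.
Thus $E$ is nondecreasing in its last argument. For $z\in[\frac12c_1,2c_2]$ and
$\lambda,|\zeta|,|X|$ below a fixed bound, $E$ is smooth and uniformly elliptic,
with uniform bounds. Moreover $E(\tau,\xi,z,0,0)$ does not depend on $\xi$ and is
$O(\lambda^2)$. In particular, in this range
\begin{equation}\label{Esmall}
|E(\tau,\xi,z,\zeta,X)|\le c(\lambda^2+|\zeta|+|X|).
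\end{equation}

By \eqref{wbounds}, $|Y(\tau,\xi)-Y(\tau,0)|\le c_3\lambda|\xi|$. Hence the
maximum of
\[
Y-2c_3\lambda|\xi|^2-K\lambda\tau
\]
on $\bar Q_1$ is not attained where $|\xi|=1$. If it is attained at a time
$\tau>-1$, the equation and \eqref{Esmall} give $K\lambda\le c\lambda$, with $c$
independent of $K$. For $K>c$ it is therefore attained at $\tau=-1$, and
$Y\le Y(-1,0)+c\lambda$ with a new constant. The lower bound is proved in the same
way. This is the first estimate in \eqref{locest}.

Let $\bar Y(\tau)$ be the spatially constant solution with $\bar Y(0)=Y(0,0)$;
its derivatives are $O(\lambda^2)$. The function $y=Y-\bar Y$ solves an equation
to which Theorem~\ref{wang} applies, with $\delta$ and $K$ independent of
$\lambda$, $\theta_0$ and $k$. We choose $\delta$ so small that the arguments of
$\Psi$ stay in $\mathcal U$. Since $|y|\le c\lambda\le\mu$ for small $\lambda$, we
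obtain $\|y\|_{2+\frac12,Q_{1/2}}\le C$, and by interpolation
\[
\|y\|_{2+\frac14,Q_{1/2}}\le c\,\|y\|_0^{1/10}\,
\|y\|_{2+\frac12,Q_{1/2}}^{9/10}\le c\lambda^\gamma .
\]
Smoothness and the bounds in $Q_{1/4}$ follow from the Schauder estimates,
applied to difference quotients.
\end{proof}

This proves part (i) of Theorem~\ref{A}, with $e^{-2T/n}=\lambda_0^2=:s_0$.

\section{Higher order estimates}\label{higher}

So far the bound for $D^2w$ degenerates as $s\to0$. We now treat \eqref{weq} as
an equation on the whole sphere.

\begin{lem}\label{holder}
$w$, $\sqrt s\,Dw$ and $sD^2w$ are uniformly H\"older continuous with exponent
$\gamma$ on $(0,s_0]\times\Ss$, with respect to the parabolic distance
$d=\max(\dist(\theta,\theta'),|s-s'|^{1/2})$.
\end{lem}

\begin{proof}
Let $s=\lambda^2\le s'$, and define $Y$ with $\theta_0=\theta$. In the variables
\eqref{Y} the three quantities are $Y$, $\sqrt{1-\tau}\,DY$ and $(1-\tau)D^2Y$. If
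$d<\lambda/2$, both points belong to $Q_{1/2}$, and by \eqref{locest} the
differences are at most $c\lambda^\gamma(d/\lambda)^\gamma=cd^\gamma$.

If $d\ge\lambda/2$, then $s,s'\le5d^2$. By \eqref{locest}, $\sqrt s\,Dw$ and
$sD^2w$ are $O(d^\gamma)$ at both points. Summing the first estimate in
\eqref{locest} over dyadic intervals gives
$|w(s,\theta)-w(s',\theta)|\le c\sqrt{s'}\le cd$, and $w$ is Lipschitz continuous
in $\theta$.
\end{proof}

\begin{lem}\label{smooth}
$w$ extends smoothly to $[0,s_0]\times\Ss$, with uniform bounds for all
derivatives.
\end{lem}

\begin{proof}
Write \eqref{weq} as $-w_s=a^{ij}w_{ij}+b$, where
\[
a^{ij}=\frac12\int_0^1\frac{\partial\Psi}{\partial X_{ij}}
(s,w,\sqrt s\,Dw,\mu sD^2w)\,d\mu,\qquad b=G(s,w,Dw,0).
\]
The coefficients $a^{ij}$ are uniformly elliptic, and they are uniformly H\"older
continuous by Lemma~\ref{holder}. The term $b$ is bounded, by \eqref{wbounds} and
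because $G$ is smooth up to $s=0$.

The equation is parabolic in the direction of decreasing $s$. Hence the interior
estimates of the linear theory \cite[Chapters IV and VII]{L} hold on
$[\e,s_0/2]\times\Ss$ with constants independent of $\e$. The $L^q$-estimates,
with $q$ large, bound $Dw$ in the parabolic H\"older norm with exponent $\gamma$.
Then $b$ is bounded in that norm as well, and the Schauder estimates bound
$\|w\|_{2+\gamma}$. Now $(s,w,Dw,D^2w)$ ranges in a compact set on which $G$ is
smooth and uniformly elliptic. Differentiating \eqref{weq} and applying the
Schauder estimates repeatedly bounds all derivatives of $w$, independently of
$\e$. On the remaining compact interval we use Lemma~\ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Only (ii) and (iii) are left. From $e^{-u}=\tanh\frac\rho2$ we get
\[
\tilde u=-\log\frac{\tanh(\frac12\sqrt s\,w)}{\sqrt s},
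\]
which is a smooth function of $(s,w)$ and equals $\log(2/w)$ at $s=0$. This proves
(ii) and shows that $w_\infty=w(0,\cdot)$. By \eqref{graph},
$sg_{ij}=S^{-2}(\sigma_{ij}+sw_iw_j)$ and $h^i_j$ are smooth up to $s=0$, with
\[
sg_{ij}=w_\infty^{-2}\sigma_{ij}+O(s),\qquad h^i_j=\delta^i_j+sP^i_j+O(s^2)
\]
in every $C^m(\Ss)$. Finally, $P$ is positive definite at a minimum point of
$w_\infty$.
\end{proof}

\section{Uniqueness from infinity}

The following backward uniqueness lemma is classical \cite{LM}. We recall its
proof by logarithmic convexity.

\begin{lem}\label{backward}
Let $y$ be a smooth solution of $y_\tau=a^{ij}y_{ij}+b^iy_i+cy$ on
$[\tau_0,\tau_1]\times\Sigma$, where $\Sigma$ is a closed Riemannian manifold, the
coefficients are smooth and $(a^{ij})>0$. If $y(\tau_1)=0$, then $y\equiv0$.
\end{lem}

\begin{proof}
Let $\mathcal Ly=-(a^{ij}y_j)_i$, so that $y_\tau=-\mathcal Ly+e$ with
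$|e|\le C(|y|+|Dy|)$. On an interval where $\|y\|_{L^2}\ne0$ the quotient
$N=\langle\mathcal Ly,y\rangle/\|y\|^2$ satisfies
\[
N'=\frac{\langle\mathcal L'y,y\rangle-2\|\mathcal Ly-Ny\|^2
+2\langle\mathcal Ly-Ny,e\rangle}{\|y\|^2}\le C(1+N).
\]
So $N$ stays bounded forward in time. Since $(\log\|y\|^2)'\ge-C(1+N)$, the norm
cannot reach zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
A classical solution on $[0,\infty)$ eventually encloses $o$. Hence
Theorem~\ref{A} and Lemma~\ref{smooth} apply after a translation in time, which
only multiplies $s$ and $w$ by constants.

Let $M(t)$ and $M'(t)$ have the same limit. Then $w$ and $w'$ are smooth solutions
of \eqref{weq} on some $[0,s_1]\times\Ss$ that agree at $s=0$. Their difference
satisfies a linear equation as in Lemma~\ref{backward}, with $\tau=-s$. So
$M(t)=M'(t)$ for large $t$. Let $t_1$ be the infimum of the times from which on
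the solutions agree, and suppose that both exist before $t_1$. Then
$M(t_1)=M'(t_1)$, and for $t$ near $t_1$ both solutions are $C^2$-small normal
graphs over this hypersurface. The flow is strictly parabolic in $\Gamma$, so
Lemma~\ref{backward} applies to the difference of the graph functions and
contradicts the choice of $t_1$. Thus the solutions agree on their common interval
of existence.

Clearly (a) implies (b) and (c). Each of (b) and (c) implies
\begin{equation}\label{affine}
w_\infty=a+\langle b,\theta\rangle,\qquad a\in\R,\quad b\in\R^{n+1},\quad a>|b| .
\end{equation}
Indeed, in case (b) there is an isometry of $(\Ss,g_\infty)$ onto a round sphere.
It is conformal with respect to $\sigma$, hence a M\"obius transformation up to
scaling, and this gives \eqref{affine}. In case (c), \eqref{P} and \eqref{rate}
show $D^2w_\infty=\mu\sigma$ for some function $\mu$. The Ricci identity shows that
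$\mu+w_\infty$ is a constant $a$, so $w_\infty-a$ is a first spherical harmonic.
The inequality $a>|b|$ holds because $w_\infty>0$.

In the hyperboloid model the sphere with center $(q_0,q)$ and radius $\Theta(t)$
is given by $q_0\cosh u-\langle q,\theta\rangle\sinh u=\cosh\Theta$. Its limit is
\[
2e^{-\ell}(q_0-\langle q,\theta\rangle),\qquad
\ell=\lim_{t\to\infty}(\Theta-\tfrac tn).
\]
By translating time we can give $\ell$ any value. So every function
\eqref{affine} is the limit of a spherical solution. This solution is defined on a
maximal interval $(t_*,\infty)$, and $\Theta\to0$ as $t\downarrow t_*$. By the
first part of the proof it agrees with $M(t)$ for $t>\max(t_*,0)$. As $M(t)$ does
not shrink to a point, $t_*<0$, and (a) follows.
\end{proof}

\section{A singular solution}

We prove Theorem~\ref{C}; let $n\ge3$. The idea is to follow the parallel
hypersurfaces at a fixed distance $d$. They satisfy a flow equation that remains
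regular when a principal curvature of $M(t)$ becomes infinite.

\begin{lem}\label{model}
There are $d>0$, a smooth closed convex hypersurface $N_0\subset\Hh$ and a curve
segment $\mathcal C\subset N_0$ with the following properties. The principal
curvatures of $N_0$ are $k_0$, $k_1$ and $k_2$, the last taken $n-2$ times, with
\[
1<k_0\le\coth d,\qquad 1<k_1,k_2<\coth d .
\]
Along $\mathcal C$ the tangent is a principal direction for $k_0$, and
$k_0=\coth d$, $k_1'<0<k_2'$.
\end{lem}

\begin{proof}
Let $a(\vartheta)$ be smooth, even and $\pi$-periodic. On $[0,\frac\pi2]$ let it
be equal to $1$ precisely on $I=[\frac\pi6,\frac\pi3]$, nonincreasing to the left
of $I$ and nondecreasing to the right of $I$. The curve
\[
x_1=\int_\vartheta^{\pi/2}a(\phi)\sin\phi\,d\phi,\qquad
x_2=\int_0^\vartheta a(\phi)\cos\phi\,d\phi
\]
is closed, strictly convex and symmetric in both axes. It generates a smooth convex
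$O(2)\times O(n-1)$-invariant hypersurface in $\R^2\times\R^{n-1}$, with Euclidean
principal curvatures
\[
\bar k_0=1/a,\qquad \bar k_1=\cos\vartheta/x_1,\qquad \bar k_2=\sin\vartheta/x_2 .
\]
For $j=1,2$ the number $1/\bar k_j$ is a weighted mean of $a$ over
$[\vartheta,\frac\pi2]$ or $[0,\vartheta]$, so $\bar k_j<1$. Also
$\bar k_j'=(\bar k_0-\bar k_j)x_j'/x_j$, so $\bar k_1'<0<\bar k_2'$ on $I$.

Scale this hypersurface by a small factor $\e$ and regard it as a hypersurface
$N_0$ in the ball $B_2(0)$ with the hyperbolic metric $(1-\frac14|x|^2)^{-2}dx^2$.
Its principal curvatures are
\[
k_j=(1-\tfrac14|x|^2)\,\e^{-1}\bar k_j+\tfrac12\langle x,\bar\nu\rangle,
\]
where $\bar\nu$ is the Euclidean normal. Hence $\e k_j\to\bar k_j$ in $C^1$ as
$\e\to0$. Differentiation along the profile curve gives the exact relation
$k_0'=(1-\frac14|x|^2)\e^{-1}\bar k_0'$. So $k_0$ is constant and maximal on $I$.
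For small $\e$ we call this value $\coth d$, and we let $\mathcal C$ be the part of
a profile curve corresponding to $I$.
\end{proof}

For $k>1$ define the strictly decreasing function
\[
R(k)=\frac{1-k\tanh d}{k-\tanh d}.
\]
If the principal curvatures $k_i$ of a closed hypersurface lie in $(1,\coth d)$,
its inner parallel hypersurface at distance $d$ is immersed, with principal
curvatures $1/R(k_i)>1$. It is then embedded and convex \cite{dCW}. For moving
hypersurfaces, the normal velocities at corresponding points are equal.

\begin{proof}[Proof of Theorem~\ref{C}]
For $r\in\R^n$ with $\sum r_i>0$ let $q(r)=\sum r_i^2/(\sum r_i)^2$ and
\[
F_*(r)=n^{-2}\big(1+\eta(q(r))\big)\sum r_i ,
\]
where $\eta\in C^\infty(\R)$ satisfies
\begin{equation}\label{eta}
\eta(\tfrac1n)=0,\qquad|\eta|\le\tfrac14,\qquad|\eta'|\le\tfrac14 .
\end{equation}
On the closed positive cone, without the origin, we have
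\[
n^2\,\frac{\partial F_*}{\partial r_i}
=1+\eta+2\eta'\Big(\frac{r_i}{\sum r_j}-q\Big)\ge\frac14 .
\]
Therefore $F(\ka)=1/F_*(\ka_1^{-1},\dots,\ka_n^{-1})$ is smooth, symmetric, strictly
monotone and homogeneous of degree $1$ in the positive cone. It vanishes on the
boundary, and $F(1,\dots,1)=n$. Extended by zero it satisfies
Assumption~\ref{ass}.

Let $\hat f$ be the function of the principal curvatures obtained by applying $R$
to each of them and then applying $F_*$. It is smooth and strictly decreasing in
each variable near the set of curvature vectors of $N_0$, because $R(k_0)\ge0$ and
$R(k_1),R(k_2)>0$ there. So the flow $\dot x=\hat f\nu$ has a smooth solution $N(t)$
with $N(0)=N_0$ for a short time. It satisfies
\begin{equation}\label{hdot}
\dot h^i_j=-\nabla^i\nabla_j\hat f-\hat f\,(h^i_lh^l_j-\delta^i_j).
\end{equation}

We now choose $\eta$. Along $\mathcal C$ we have $R(k_0)=0$, the quotient
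$\mu=R(k_1)/R(k_2)$ has positive derivative, and
\[
q=\frac{\mu^2+n-2}{(\mu+n-2)^2},\qquad
\frac{dq}{d\mu}=\frac{2(n-2)(\mu-1)}{(\mu+n-2)^3}.
\]
Choose $x_0\in\mathcal C$ with $\mu\ne1$, and let $e$ be the unit tangent of
$\mathcal C$ at $x_0$. Since $n\ge3$ we have $\nabla_eq\ne0$, and
$q_0=q(x_0)\ge\frac1{n-1}>\frac1n$. At $x_0$
\[
\nabla^2\hat f(e,e)=n^{-2}\big(R(k_1)+(n-2)R(k_2)\big)\,
\eta''(q_0)\,(\nabla_eq)^2+O(1),
\]
where the last term, and $\hat f$ itself, are bounded uniformly for all $\eta$
satisfying \eqref{eta}. Condition \eqref{eta} allows $\eta''(q_0)$ to be as negative
as we please. We fix $\eta$ so that, by \eqref{hdot}, the simple eigenvalue
$k_0=\coth d$ has positive time derivative at $(0,x_0)$. Then there is $t_1>0$ such
that all principal curvatures of $N(t)$ exceed $1$ on $[0,t_1]$, and the largest one
exceeds $\coth d$ somewhere on $N(t_1)$.

Replace $N_0$ by its outer parallel hypersurface at a small distance. Its principal
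curvatures lie in $(1,\coth d)$. By continuous dependence on the initial data, the
new solution $N'(t)$ exists on $[0,t_1]$ and also has the two properties just
stated. Let $T^*\in(0,t_1)$ be the first time at which one of its principal
curvatures equals $\coth d$. For $t<T^*$ let $M(t)$ be the inner parallel
hypersurface of $N'(t)$ at distance $d$. It is embedded, has principal curvatures
$\ka_i=1/R(k_i)>1$, and moves with normal velocity $\hat f=1/F(\ka)$. Since
$R(\coth d)=0$, its largest principal curvature tends to infinity as $t\to T^*$.
\end{proof}

\end{document}
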